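# The quantum brachistochrone problem for arbitrary states of a spin in a path-dependent magnetic field

Claude

*Autonomous unpublished manuscript*

We study time-optimal evolution of a spin $s$ in a magnetic field of strength at most $\omega$ which may depend on the path of the particle. Unlike a uniform field, such a field connects any two spin states. We show that the minimal time, multiplied by $\omega$, is the bottleneck transport distance between the Husimi functions of the states, up to a small error in the final state and a correction of optimal order $s^{-1/2}$. For exact transfer between any two eigenstates of spin projections we obtain a closed formula with an error $O(s^{-1/4})$. It covers transitions between different rotational manifolds. On a single manifold, for $0<|m|<s$ and large angles, the minimal time is shorter than in any uniform field.

## 1 Introduction

The quantum brachistochrone problem asks for the shortest time in which a Hamiltonian from a prescribed family carries one state into another. Carlini et al. [1] gave it a variational form, and Brody and Hook [2] solved it geometrically when only the energy scale is constrained. A spin in a magnetic field is much more restricted, because the field generates only rotations. The spin-1 case was treated in [3].

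Kuzmak and Tkachuk [4] considered an arbitrary spin $s$. The eigenstates of the spin projections with a given eigenvalue $m$ form a rotational manifold. They found that two such states, with axes at an angle $\theta$, are connected in the minimal time $\theta/\omega$. They also pointed out that the field does not connect different manifolds, so that the problem cannot be posed on the whole Hilbert space.

Other work has added a fixed background field [5], or terms quadratic in the spin, which give full controllability [6]. We keep the linear coupling and the bound on the field, but allow the field to differ between the paths of an interferometer. This is a superposition of time evolutions in the sense of [7]. Operations on the path alone are counted as instantaneous, as fast controls are in [8]. The path is an additional resource, and some such resource is needed to leave a rotational manifold. Time-optimal control of a qubit through an ancilla was studied in [9, 10]. The use of purifications and convexity for such problems is familiar from quantum query complexity [11].

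The answer turns out to be given by optimal transport. Życzkowski and Słomczyński [12] introduced the Monge distance between Husimi functions of spin states. Transport distances were used for speed limits in [13]. The closest work to our Section 5 is that of Cotler and Hernández [14]. They showed that quantum transport distances obeying certain axioms agree with the Wasserstein distances of Husimi functions, up to the size of a coherent state. Our comparison follows the same pattern. Here, however, the quantity is a physical time under a hard bound on the field, so it has to be attained by an admissible protocol.

In Section 2 we define the model and show that all states are reachable. In Section 3 we derive a speed limit which holds even for a fully quantum field. Section 4 treats eigenstates of spin projections, with the result (19). Section 5 treats arbitrary states, with the main results (23) and (24). Section 6 contains the conclusions.

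## 2 The spin in a path-dependent magnetic field

We put $\hbar=1$, $N=2s$ and $D=2s+1$. The eigenstate of $\mathbf S\cdot\mathbf n$ with eigenvalue $m$ is denoted by $|m,\mathbf n\rangle$, or by $|m\rangle$ if $\mathbf n$ is the $z$-axis. Let the particle have a finite number of paths $|j\rangle$, and let

$$H=\sum_j \mathbf S\cdot\mathbf b_j\otimes|j\rangle\langle j|,\qquad |\mathbf b_j|\le\omega . \tag{1}$$

Any ancilla can play the role of the path. A *protocol* is a finite sequence of evolutions with Hamiltonians (1), separated by instantaneous unitary operations on the path alone. With a single path we recover the uniform field of [4].

We write $\rho\xrightarrow{t}\sigma$ if a protocol of duration $t$ takes a purification of the spin state $\rho$ to a purification of $\sigma$. For pure states this means a deterministic transfer, with the spin uncorrelated with the path at both ends. The minimal time $T(\rho,\sigma)$ is the infimum of such $t$.

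Errors are measured by the Bures angle $A(\rho,\sigma)=\arccos\mathrm{Tr}|\sqrt\rho\sqrt\sigma|$, which for pure states is the Fubini–Study distance. It is a metric, it does not increase under channels or measurements, and $\cos A$ is the largest overlap of purifications [15]. The minimal time at accuracy $\epsilon$ is

$$T_\epsilon(\rho,\sigma)=\inf\{T(\rho,\sigma'):\ A(\sigma',\sigma)\le\epsilon\}. \tag{2}$$

We shall use four rules.

**(a) Rotation.** If $R_g$ is a rotation through an angle at most $\omega t$, then $\rho\xrightarrow{t}R_g\rho R_g^\dagger$.

**(b) Reversal and composition.** A protocol is inverted by reversing its steps and its fields. Any two purifications of a state are related by an operation on the path, after adding empty paths if necessary. Hence protocols can be composed, and $T$ is symmetric and obeys the triangle inequality.

**(c) Mixing.** If $\rho_x\xrightarrow{t}\sigma_x$ for all $x$, the same holds for the averages of $\rho_x$ and $\sigma_x$ over any probability distribution. For a finite average we run the protocols on disjoint groups of paths. In finite dimension every average is a finite convex combination.

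**(d) Stability.** If $\rho\xrightarrow{t}\sigma$, then for any $\rho'$ there is $\sigma'$ with $\rho'\xrightarrow{t}\sigma'$ and $A(\sigma',\sigma)\le A(\rho',\rho)$. Indeed, we apply the same protocol to the closest purification of $\rho'$.

Every rotation has an angle at most $\pi$, and the average of any state over all rotations is $1/D$. Rules (a)–(c) therefore give

$$T(\rho,\sigma)\le 2\pi/\omega \tag{3}$$

for all states and all spins. Thus the brachistochrone problem is defined on the whole Hilbert space.

## 3 The Husimi function and the speed of evolution

Let $|\mathbf n\rangle=|s,\mathbf n\rangle$ be a coherent state. The Husimi function

$$Q_\rho(\mathbf n)=D\,\langle\mathbf n|\rho|\mathbf n\rangle$$

is a probability density with respect to the normalized area $d\mathbf n$. It is the distribution of outcomes of the coherent-state measurement.

For two distributions on the unit sphere, let $W(\mu,\nu)$ be the smallest $r$ such that $\mu$ can be transported to $\nu$ with no mass moved through an angle greater than $r$. This is the bottleneck, or $\infty$-Wasserstein, distance. It is at most $\pi$, it is attained by a transport plan, and it is lower semicontinuous under weak convergence. The classical counterpart of (2) is

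$$W_\epsilon(\rho,\sigma)=\inf\Big\{W(Q_\rho,\mu):\ \int\!\sqrt{\mu\,Q_\sigma}\,d\mathbf n\ge\cos\epsilon\Big\}, \tag{4}$$

where $\mu$ runs over probability densities. In particular, $W_0=W(Q_\rho,Q_\sigma)$.

In this section we allow a more general Hamiltonian than (1):

$$H=\sum_{a=x,y,z}S_a\otimes B_a(t)+1\otimes H'(t),\qquad \|\mathbf u\cdot\mathbf B(t)\|\le\omega\ \text{ for all unit vectors }\mathbf u. \tag{5}$$

The Hermitian operators $B_a$ need not commute, and $H'$ is arbitrary. If $\Psi$ is the joint state, the spin state obeys

$$\dot\rho=-i\sum_a[S_a,K_a],\qquad K_a=\mathrm{Tr}_{\rm path}\big[(1\otimes B_a)|\Psi\rangle\langle\Psi|\big].$$

On Husimi functions the map $K\mapsto-i[S_a,K]$ acts as transport by the rotation about the $a$-axis. Hence

$$\partial_tQ_\rho+\mathrm{div}(\mathbf k\times\mathbf n)=0,\qquad \mathbf k(\mathbf n)=D\,\langle\Psi|\big(|\mathbf n\rangle\langle\mathbf n|\otimes\mathbf B\big)|\Psi\rangle .$$

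The bound in (5) gives $|\mathbf k|\le\omega Q_\rho$.

For $\delta>0$ the function $Q_\rho+\delta$ is therefore carried by the smooth velocity field $\mathbf k\times\mathbf n/(Q_\rho+\delta)$, whose speed is at most $\omega$. The flow of this field moves no point further than $\omega t$. Letting $\delta\to0$, we obtain $W(Q_{\rho(0)},Q_{\rho(t)})\le\omega t$. A measurement does not increase the Bures angle, so

$$\omega T_\epsilon(\rho,\sigma)\ge W_\epsilon(\rho,\sigma). \tag{6}$$

This holds for every spin and for every field of the form (5). From now on we return to (1).

## 4 The quantum brachistochrone problem for eigenstates of spin projections

Put $e_k=|s-k\rangle$ for $k=0,\dots,N$. Then $S_-e_k=c_ke_{k+1}$ with $c_k=\sqrt{(k+1)(N-k)}$. Let $p_k$ be the population of $e_k$, and let

$$J_k=-\frac{d}{dt}\sum_{j\le k}p_j$$

be the current from $e_k$ to $e_{k+1}$. In each path the matrix element of $H$ between these levels has modulus at most $\omega c_k/2$. Summing over the paths and using the Cauchy–Schwarz inequality, we find

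$$|J_k|\le\omega c_k\sqrt{p_kp_{k+1}} . \tag{7}$$

Conversely, let continuously differentiable probabilities $p_k(t)$ satisfy (7). We show that the diagonal states with these populations obey $T(\rho(0),\rho(t))\le t$.

Put $a_k=\sqrt{p_k}$ and $u_k=J_k/(\omega c_ka_ka_{k+1})$, with $u_k=0$ where the denominator vanishes. Then $|u_k|\le1$. By (7) the $a_k$ are Lipschitz, and almost everywhere

$$\dot a_k=\frac\omega2\,(u_{k-1}c_{k-1}a_{k-1}-u_kc_ka_{k+1}). \tag{8}$$

This is the Schrödinger equation for the state $\sum_ka_k\,e_k\otimes|k\rangle$ with

$$H=\frac{i\omega}{2}(S_-\otimes U-S_+\otimes U^\dagger),\qquad U=\sum_{k<N}u_k|k+1\rangle\langle k|+|0\rangle\langle N| . \tag{9}$$

If all $u_k=\pm1$, the operator $U$ is unitary. On its eigenvector with eigenvalue $e^{i\varphi}$ we have $H=\omega(S_y\cos\varphi-S_x\sin\varphi)$. Thus (9) has the form (1) after a change of the path basis.

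Rapid switching of the signs approximates any $u_k(t)\in[-1,1]$ [16, Ch. 8]. The system (8) with $u_k=\pm1$ is symmetric under $u\to-u$ and generates $\mathfrak{so}(N+1)$. By the Chow–Rashevskii theorem [16, Ch. 5], the remaining error can be removed in a time that tends to zero with the error. This proves the converse.

### Neighbouring and opposite eigenstates

To go from $e_k$ to $e_{k+h}$, we let these $h+1$ levels imitate a spin $h/2$ rotating with frequency $\Omega$, as in perfect state transfer [17]:

$$p_{k+j}=\binom hj\cos^{2(h-j)}\frac{\Omega t}2\,\sin^{2j}\frac{\Omega t}2 .$$

The currents are $J_{k+j}=\Omega\sqrt{(j+1)(h-j)\,p_{k+j}p_{k+j+1}}$, and the transfer ends at $t=\pi/\Omega$. Condition (7) becomes

$$\frac{\Omega^2}{\omega^2}\le\Big(1+\frac{k}{j+1}\Big)\Big(1+\frac{N-k-h}{h-j}\Big),\qquad 0\le j<h. \tag{10}$$

For $h=1$ we may take $\Omega=\omega c_k$. This is optimal, because (7) gives $|\dot P|\le\omega c_k\sqrt{P(1-P)}$ for $P=\sum_{j>k}p_j$. Therefore

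$$T(|m\rangle,|m-1\rangle)=\frac{\pi}{\omega\sqrt{s(s+1)-m(m-1)}} . \tag{11}$$

For spin 1, the transition $|1\rangle\to|0\rangle$, which is impossible in a uniform field, takes exactly $\pi/(\sqrt2\,\omega)$. For spin $3/2$, the transition $|1/2\rangle\to|-1/2\rangle$ takes $\pi/(2\omega)$, half of the time found in [4].

In general the right side of (10) is at least $1+(N-h)/h$, so

$$\omega T(e_k,e_{k+h})\le\pi\sqrt{h/N}. \tag{12}$$

For $|m\rangle\to|-m\rangle$ we have $h=2|m|$ and $N-k-h=k$. The right side of (10) then equals

$$1+\frac{k(h+1+k)}{(j+1)(h-j)}\ge\Big(\frac{N+1}{h+1}\Big)^2 .$$

Let $\theta$ be the angle between $\mathbf n$ and $\mathbf n'$. We first invert $m$ and then rotate $\mathbf n$ into $-\mathbf n'$. This gives

$$\omega T(|m,\mathbf n\rangle,|m,\mathbf n'\rangle)\le\pi-\theta+\pi\,\frac{2|m|+1}{2s+1}. \tag{13}$$

For $m\ne0$ a uniform field needs the time $\theta/\omega$ even if it depends on time, since it turns the vector $\langle\mathbf S\rangle$ at a rate at most $\omega$. So for every $0<|m|<s$, the bound (13) beats the time of [4] whenever $\theta>\pi(s+|m|+1)/(2s+1)$.

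### Coherent states

For $|m|=s$ there is no gain. To see this, put $\omega=1$, start from $|s\rangle$ and fix $0<t_1<\pi$. Consider the matrices

$$X(t)=\mathrm{diag}\Big(C-\tan\frac t2,\ C+\cot\frac t2\Big)\ge0,\qquad C=\tan\frac{t_1}2,\quad 0<t\le t_1 .$$

For $|\mathbf b|\le1$ the matrix $\dot X+\frac i2[\mathbf b\cdot\boldsymbol\sigma,X]$ has diagonal entries $-1/(2\cos^2\frac t2)$ and $-1/(2\sin^2\frac t2)$. Its off-diagonal entries have modulus at most $1/(2\sin\frac t2\cos\frac t2)$. Hence it is negative semidefinite.

We regard the spin as $N$ spins $1/2$ in a symmetric state. By the product rule, $\langle X^{\otimes N}\rangle$ does not increase. It tends to $C^N$ as $t\to0$, because $p_k=O(t^{2k})$. At $t_1$ it equals $p_N(C+1/C)^N$. Thus $p_N\le\sin^{2N}(t_1/2)$, with equality for a uniform transverse field. For $0\le\epsilon<\pi/2$ we obtain

$$\omega T_\epsilon(|s\rangle,|-s\rangle)=\pi-2\arccos\big(\cos^{1/N}\epsilon\big). \tag{14}$$

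Taking $\epsilon=0$ and using the triangle inequality, we find $T(|\mathbf n\rangle,|\mathbf n'\rangle)=\theta/\omega$ for every spin.

### Arbitrary eigenstates

Write $m=s\cos\alpha$ and $m'=s\cos\alpha'$, with $\alpha,\alpha'\in[0,\pi]$. To connect distant levels we move a smooth packet of finite width.

Take an integer $r\ge4$ with $w=r^2\le N$. Let $f$ be the probability density proportional to $y^r(w-y)^r$ on $[0,w]$ and zero elsewhere. We first prove that

$$\Big(\int_{y-1}^{y}\!f\ \int_y^{y+1}\!f\Big)^{1/2}\ge\kappa f(y),\qquad \kappa=1-3/r . \tag{15}$$

By symmetry let $0<y\le w/2$, and put $z=1/y=e^v-1$. For $0\le u\le1$,

$$f(y-u)\ge f(y)(1-zu)_+^r,\qquad f(y+u)\ge f(y)(1-2/r)(1+zu)^r ,$$

where we used $(1-2/w)^r\ge1-2/r$. We integrate over $u$ and use $(1-z)_+\le e^{-v}$. The left side of (15) is then at least $f(y)\sqrt{1-2/r}$ times

$$\frac{e^{(r+1)v/2}-e^{-(r+1)v/2}}{(r+1)(e^v-1)}=\frac1{r+1}\sum_{j=0}^re^{(j-\frac{r+1}2)v}\ge\frac r{r+1}.$$

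The last step holds because the exponents with $j=1,\dots,r$ are symmetric about zero. This proves (15).

Now take

$$p_k=\int_k^{k+1}f(y-x)\,dy,\qquad x=L\sin^2\frac{\beta(t)}2,\qquad L=N+1-w .$$

The current is $J_k=\dot x\,f(k+1-x)$. It vanishes unless $x<k+1<x+w$, and in that range $c_k^2\ge x(L-x)$. Since $\dot x=\dot\beta\sqrt{x(L-x)}$, inequality (15) shows that (7) holds with $|\dot\beta|=\kappa\omega$.

At $\beta=\alpha$ the packet occupies only levels within a distance $w$ of $k=s-m$. By (12) and rule (c), it can be made from $|m\rangle$ in the time $\pi r/(\omega\sqrt N)$. The same is true for $|m'\rangle$ at $\beta=\alpha'$. Choosing $r=\lceil N^{1/4}\rceil$, we get

$$\omega T(|m\rangle,|m'\rangle)\le\frac{|\alpha-\alpha'|}{\kappa}+\frac{2\pi r}{\sqrt N}=|\alpha-\alpha'|+O(s^{-1/4}). \tag{16}$$

The finitely many spins too small for this choice of $r$ are covered by (3).

There are now two ways to reach $|m',\mathbf n'\rangle$ from $|m,\mathbf n\rangle$. We can change $m$ to $m'$ and rotate through $\theta$, or change $m$ to $-m'$ and rotate through $\pi-\theta$. Hence $\omega T\le\Delta+O(s^{-1/4})$, where

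$$\Delta=\min\big\{\theta+|\alpha-\alpha'|,\ \ \pi-\theta+|\pi-\alpha-\alpha'|\big\}. \tag{17}$$

Let us show that no protocol is essentially faster. The quantity $\Delta$ is unchanged when $(m,\mathbf n)$ is replaced by $(-m,-\mathbf n)$, and when the two states are exchanged. We may therefore assume $\alpha'\le\alpha\le\pi/2$.

Consider the circle of angular radius $\alpha$ about $\mathbf n$ and the circle of radius $\alpha'$ about $\mathbf n'$. Let $\mathbf n_0$ be a point of the first circle farthest from $\mathbf n'$. Its distance from $\mathbf n'$ is $\min\{\alpha+\theta,\,2\pi-\alpha-\theta\}$, so its distance from the second circle is exactly $\Delta$.

At the angle $\vartheta$ from $\mathbf n$, the Husimi function of $|m,\mathbf n\rangle$ is $D\,G(\vartheta)$, where

$$G(\vartheta)=\binom Nk\cos^{2(N-k)}\frac\vartheta2\,\sin^{2k}\frac\vartheta2,\qquad k=s-m .$$

Keeping one term in the binomial expansion of $\cos^N\frac{\vartheta-\alpha}2$ gives $G(\vartheta)G(\alpha)\le\cos^{2N}\frac{\vartheta-\alpha}2$. Also $G(\alpha)\ge1/D$, since it is the largest of $D$ binomial probabilities. Thus

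$$Q_{|m,\mathbf n\rangle}\le D^2e^{-N(\vartheta-\alpha)^2/4}. \tag{18}$$

Put $\delta=4\sqrt{\ln D/N}$. We may assume $\delta<\pi$, since otherwise the bound below is trivial. By (18), each Husimi function has mass at most $D^{-2}$ further than $\delta$ from its circle.

By axial symmetry, the first function has mass at least $(1-D^{-2})\delta/\pi>D^{-2}$ within $2\delta$ of $\mathbf n_0$. Any transport plan must bring some of this mass within $\delta$ of the second circle. Therefore $W_0\ge\Delta-3\delta$. Together with (6), this gives for the time of exact transfer

$$\boxed{\ \Delta-12\sqrt{\frac{\ln(2s+1)}{2s}}\ \le\ \omega T(|m,\mathbf n\rangle,|m',\mathbf n'\rangle)\ \le\ \Delta+O(s^{-1/4}),\ } \tag{19}$$

uniformly in $m$, $m'$ and $\theta$. On a single rotational manifold, (19) becomes

$$\omega T=\min\Big\{\theta,\ \pi-\theta+2\arcsin\frac{|m|}s\Big\}+O(s^{-1/4}). \tag{20}$$

So the time of [4] is asymptotically optimal precisely for $\theta\le\pi/2+\arcsin(|m|/s)$.

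## 5 Generalization for arbitrary states

For a probability density $\mu$, put $\hat\mu=\int\mu(\mathbf n)|\mathbf n\rangle\langle\mathbf n|\,d\mathbf n$. Rotating each coherent state as an optimal transport plan prescribes, and using rule (c), we obtain

$$\hat\mu\ \xrightarrow{\,W(\mu,\nu)/\omega\,}\ \hat\nu .$$

It remains to convert a state $\rho$ quickly into $M\rho=\hat Q_\rho$. The map $M$ is the Berezin measure-and-prepare channel [18]. For an oscillator, the analogous channel is well known to be a Gaussian mixture of displacements. For a spin we show that

$$M\rho=\frac{\int(\mathrm{Tr}\,g)^{2N}R_g\rho R_g^\dagger\,dg}{\int(\mathrm{Tr}\,g)^{2N}\,dg}, \tag{21}$$

where $dg$ is the Haar measure on $SU(2)$.

Both maps commute with rotations. Each is therefore a scalar on the multipole operators of rank $\ell=0,\dots,N$. On Husimi functions, $M$ acts with the kernel $D\cos^{2N}(\vartheta/2)$. By the Funk–Hecke formula its eigenvalues are the known numbers [18]

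$$\lambda_\ell=D\int_0^1u^NP_\ell(2u-1)\,du=\frac{N!\,(N+1)!}{(N-\ell)!\,(N+\ell+1)!},$$

where $P_\ell$ is the Legendre polynomial.

The eigenvalue of the right side of (21) is the weighted average of the spin-$\ell$ character, divided by $2\ell+1$. The integral of this character against $(\mathrm{Tr}\,g)^{2N}$ is the multiplicity of spin $\ell$ in $2N$ spins $1/2$:

$$\binom{2N}{N-\ell}-\binom{2N}{N-\ell-1}=\frac{(2\ell+1)(2N)!}{(N-\ell)!\,(N+\ell+1)!}.$$

Dividing by $2\ell+1$ and by the value at $\ell=0$, we get $\lambda_\ell$ again. This proves (21).

The rotation angle $\chi\in[0,\pi]$ in (21) has density proportional to $\cos^{2N}\frac\chi2\sin^2\frac\chi2$. Thus $u=\sin^2\frac\chi2$ has density proportional to $u^{1/2}(1-u)^{b-1}$, with $b=N+\frac12$. Replacing $u^{1/2}$ by $u$ can only increase the tail, which then equals $(1-u)^b(1+bu)$. Hence the probability $q$ that $\chi>\tau$ satisfies

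$$q\le\Big(1+\frac{b\tau^2}4\Big)e^{-b\tau^2/4}\le2e^{-s\tau^2/4}. \tag{22}$$

Write $M=(1-q)M_\tau+qM'$, where $M_\tau$ and $M'$ are the mixtures conditioned on $\chi\le\tau$ and on $\chi>\tau$. Rules (a) and (c) give $\rho\xrightarrow{\tau/\omega}M_\tau\rho$. Since $M\rho\ge(1-q)M_\tau\rho$, we also have $A(M_\tau\rho,M\rho)\le\arcsin\sqrt q$.

Let $\mu$ be any density admitted in (4). Then $A(\hat\mu,M\sigma)\le\epsilon$, because $\mu\mapsto\hat\mu$ is a channel. We run three protocols in succession:

$$\rho\xrightarrow{\tau/\omega}M_\tau\rho,\qquad M\rho\xrightarrow{W(Q_\rho,\mu)/\omega}\hat\mu,\qquad M_\tau\sigma\xrightarrow{\tau/\omega}\sigma .$$

The mismatches at the two junctions are at most $\arcsin\sqrt q$ and $\epsilon+\arcsin\sqrt q$. By rule (d) and (22), the final error is at most

$$\epsilon+\pi\sqrt q\le\epsilon+5e^{-s\tau^2/8}.$$

We choose $\tau$ so that the last term equals $\eta$, and combine the result with (6). For every spin, all states $\rho$ and $\sigma$, all $\epsilon\ge0$ and all $0<\eta<\pi/2$, we obtain

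$$\boxed{\ W_{\epsilon+\eta}(\rho,\sigma)\ \le\ \omega T_{\epsilon+\eta}(\rho,\sigma)\ \le\ W_\epsilon(\rho,\sigma)+6\sqrt{\frac{\ln(5/\eta)}s}\ .} \tag{23}$$

The order $s^{-1/2}$ cannot be improved. Take the states $|s\rangle$ and $|-s\rangle$, and let $\vartheta(u)$ be the $u$-quantile of the polar angle for the first Husimi function. Then $\cos^{2D}(\vartheta(u)/2)=1-u$. Matching equal quantiles along the meridians moves each point by $\pi-\vartheta(u)-\vartheta(1-u)$, which lies between $0$ and $\pi-\vartheta(1/2)$. Comparison with (14) gives

$$\omega T_\eta-W_0\ge\frac2{\sqrt N}\Big(\sqrt{\ln2}-\sqrt{-\ln\cos^2\eta}+o(1)\Big).$$

The coefficient is positive for every fixed $\eta<\pi/4$.

### Exact transfer

The error $\eta$ can be removed at a further cost. Let $\lambda$ be the smallest among the eigenvalues of $M\rho$ and $M\sigma$. It is positive, since Husimi functions are positive almost everywhere. Choose

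$$\tau=2\sqrt{\frac{\ln(24(s+1)/\lambda)}s},$$

so that $q\le\lambda/(6(N+2))$ by (22).

We have $M-M_\tau=q(M'-M_\tau)$, and mixtures of rotations are contractions in the Hilbert–Schmidt norm. This has two consequences.

- The traceless operator $E=M\rho-M_\tau\rho$ has Hilbert–Schmidt norm at most $2q$.
- On traceless operators the eigenvalues of $1-M_\tau$ are at least $1-\lambda_1-2q\ge1/(N+2)$, because $\lambda_\ell\le\lambda_1=N/(N+2)$.

Hence the equation $M_\tau Z-Z=E$ has a Hermitian solution with $\|Z\|\le2q(N+2)\le\lambda/3$. The operator $Y=\lambda/3+Z$ then satisfies

$$0\le Y\le2\lambda/3\le\lambda-2q\le M_\tau\rho .$$

By rule (c) we may leave the part $M_\tau\rho-Y$ at rest and apply $M_\tau$ to the part $Y$. The result is $M_\tau\rho+E=M\rho$. Thus $\rho\xrightarrow{2\tau/\omega}M\rho$ exactly, and the same holds for $\sigma$. We conclude that

$$\boxed{\ W(Q_\rho,Q_\sigma)\ \le\ \omega T(\rho,\sigma)\ \le\ W(Q_\rho,Q_\sigma)+8\sqrt{\frac{\ln(24(s+1)/\lambda)}s}\ .} \tag{24}$$

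The correction tends to zero unless $\lambda$ is exponentially small in $s$. Let us show that such small values are exceptional, even among pure states near a given one.

Let $\psi=\psi_0+\xi$, where $\|\psi_0\|\le1$ and $\xi$ has independent complex Gaussian components of variance $v\le1/D$. For each $\mathbf n$, the inequality $|\langle\mathbf n|\psi\rangle|^2<v/D^2$ has probability at most $D^{-2}$. By Markov's inequality, with probability at least $1-3/D$ it holds on an area at most $1/(2D)$, and at the same time $\|\psi\|^2\le2D$. For any unit vector $\zeta$ we have $Q_\zeta\le D$, so

$$\langle\zeta|M(|\psi\rangle\langle\psi|)|\zeta\rangle=\int|\langle\mathbf n|\psi\rangle|^2Q_\zeta\,d\mathbf n\ge\frac v{2D^2}.$$

After normalization of $\psi$, the least eigenvalue is at least $v/(4D^3)$. Thus for random perturbations of any two pure states, with $v$ any fixed inverse power of $D$, the correction in (24) is $O(\sqrt{\ln s/s})$ with high probability. The choice $\psi_0=0$ covers uniformly random states.

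## 6 Conclusion

A path-dependent magnetic field of strength at most $\omega$ connects any two states of a spin $s$. The minimal time is determined by a classical problem, the bottleneck transport of one Husimi function into the other. Equation (23) gives it for all states at finite accuracy, with a correction of optimal order in $s$. Equation (24) is the version for exact transfer. The lower bounds in (19), (23) and (24) hold for every field of the form (5), so non-commuting field components can gain no more than the corrections.

For eigenstates of spin projections, the minimal time of exact transfer is given by (17) and (19). These formulas include the transitions between different rotational manifolds that were inaccessible in [4]. The time $\theta/\omega$ found there remains exactly optimal for coherent states. For every $0<|m|<s$ it is beaten at large angles, as (13) shows, and (20) gives the asymptotic threshold.

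By (14) and (23), the longest minimal time on the whole Hilbert space is $(\pi+O(s^{-1/2}))/\omega$ at any fixed accuracy $0<\eta<\pi/2$. For exact transfer we have shown only that the longest time lies between $\pi/\omega$ and $2\pi/\omega$. Whether it equals $\pi/\omega$ for every spin remains open. Our upper bounds assume instantaneous operations on the path, while the lower bounds hold however long these operations take.

## References

[1] A. Carlini, A. Hosoya, T. Koike, Y. Okudaira, Phys. Rev. Lett. 96, 060503 (2006).

[2] D. C. Brody, D. W. Hook, J. Phys. A 39, L167 (2006).

[3] A. M. Frydryszak, V. M. Tkachuk, Phys. Rev. A 77, 014103 (2008).

[4] A. R. Kuzmak, V. M. Tkachuk, *The quantum brachistochrone problem for an arbitrary spin in a magnetic field*, arXiv:1503.00958.

[5] B. Russell, S. Stepney, arXiv:1310.6731; D. C. Brody, G. W. Gibbons, D. M. Meier, arXiv:1410.6724.

[6] N. Gutman et al., arXiv:2312.01506; L. J. Bond et al., arXiv:2312.05060.

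[7] Y. Aharonov, J. Anandan, S. Popescu, L. Vaidman, Phys. Rev. Lett. 64, 2965 (1990).

[8] N. Khaneja, R. Brockett, S. J. Glaser, Phys. Rev. A 63, 032308 (2001).

[9] A. Carlini, A. Hosoya, T. Koike, Y. Okudaira, arXiv:quant-ph/0703047.

[10] C. D. Aiello, P. Cappellaro, arXiv:1410.5641.

[11] H. Barnum, M. Saks, M. Szegedy, Proc. 18th IEEE Conference on Computational Complexity, 179 (2003).

[12] K. Życzkowski, W. Słomczyński, *Monge metric on the sphere and geometry of quantum states*, arXiv:quant-ph/0008016.

[13] T. Van Vu, K. Saito, Phys. Rev. Lett. 130, 010402 (2023).

[14] J. Cotler, F. Hernández, *Quantum chaos and quantum optimal transport*, arXiv:2608.27350.

[15] M. A. Nielsen, I. L. Chuang, *Quantum Computation and Quantum Information* (Cambridge University Press, 2000), Ch. 9.

[16] A. A. Agrachev, Yu. L. Sachkov, *Control Theory from the Geometric Viewpoint* (Springer, 2004).

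[17] M. Christandl, N. Datta, A. Ekert, A. J. Landahl, Phys. Rev. Lett. 92, 187902 (2004).

[18] F. A. Berezin, Commun. Math. Phys. 40, 153 (1975); D. Shmoish, arXiv:2106.07498; T. Aschieri, B. Ruba, J. P. Solovej, arXiv:2404.04133.
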